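\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact vortex-sheet ground states in rotating immiscible two-component Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the sharp-interface model of rotating immiscible two-component condensates, in which wall tension competes with the energy of a quantized superflow. No assumption is made on the shape or topology of the domains. We prove that flat vortex sheets with the Landau-Lifshitz spacing $b$ are the only periodic ground states when $m\Omega b^2/\hbar\le 3.68$, and that a lattice of droplets has lower energy when $m\Omega b^2/\hbar\ge 3.70$. The ground-state energy of the model is determined to $0.1\%$ for all parameters. We also prove that the same lower bound holds for the Gross-Pitaevskii energy in the weakly segregated Thomas-Fermi limit. At $m\Omega b^2/\hbar=3.68$, this places the sheet state within $4.2\%$ of the Gross-Pitaevskii ground-state energy.
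\end{abstract}

\maketitle

A superfluid that supports domain walls can rotate by concentrating its vorticity on surfaces. Landau and Lifshitz proposed such vortex sheets in 1955 and obtained their spacing by balancing surface tension against flow energy \cite{LL}. Sheets were later observed in $^3$He-A \cite{Parts,Volovik}. Kasamatsu, Tsubota, and Ueda found them numerically in two-component Bose-Einstein condensates (BECs) when the ratio $\delta=C_{12}/C$ of intercomponent to intracomponent coupling exceeds unity \cite{KTU}. They estimated the sheet region of the phase diagram from a model with thin walls and constant total density, assuming a concentric geometry. In this Letter, we minimize the energy of that model over all periodic patterns and flows, and locate the end of the sheet phase to within $0.6\%$ in $m\Omega b^2/\hbar$.

For $\delta\le1$ in the lowest Landau level, the lattice phase diagram of Mueller and Ho \cite{MH} has been proved by Luo and Wei \cite{LW}. Less is known for $\delta>1$. Woo {\it et al.} expected straight sheets to have the lowest energy \cite{Woo}. Kasamatsu and Tsubota found many winding states of nearly equal energy and estimated the spacing from a planar ansatz \cite{KT}. Aftalion and Sandier determined the leading energy when the vortex spacing is much larger than the wall width \cite{AS}. When these lengths are comparable, they gave a striped upper bound and showed that the components mix locally, leaving the minimal energy open. Sharp inequalities between boundary length and flow (torsion) energy are known under topological restrictions \cite{Polya,Tilli,BBP}, but they fail for domains with many small holes. Global minimality of stripes has recently been proved for the Ohta-Kawasaki energy \cite{Reggiani}, which has no quantized circulation. Here, small holes carrying vortices are the main competitors of the sheets, and the proof must use quantization to control them.

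We consider equal masses $m$ and a uniform mean total density $\rho$, with the centrifugal potential balanced by the trap. Length, density, and energy per particle are measured in units of $\sqrt{\hbar/m\Omega}$, $\rho$, and $\hbar\Omega$. The Gross-Pitaevskii (GP) energy in the rotating frame is
\begin{align}
\mathcal E=\int\Big[&\frac12\sum_{j=1,2}|(\nabla-ix^\perp)\Psi_j|^2
+2\sigma^2|\Psi_1|^2|\Psi_2|^2\nonumber\\
&+\frac g2(\rho_T-1)^2\Big]d^2x,
\label{GP}
\end{align}
where $x^\perp=(-x_2,x_1)$, $\rho_T=|\Psi_1|^2+|\Psi_2|^2$, $g=C\rho/\hbar\Omega$, and $2\sigma^2=(\delta-1)g$. For $g\to\infty$, a wall has tension $\sigma$ \cite{tension}.

In the sharp-interface model, a {\it pattern} consists of disjoint smooth walls, with union $\Sigma$, that separate domains of component 1 from domains of component 2. Each domain carries a phase factor $e^{i\varphi}$, smooth up to the walls, and the velocity $v=\nabla\varphi-x^\perp$. The pattern and $v$ are periodic with an arbitrary cell $Q$. The energy per cell is
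\begin{equation}
F=\sigma|\Sigma|+\frac12\int_Q|v|^2,
\label{F}
\end{equation}
where $|\Sigma|$ is the wall length per cell. For a Jordan contour that avoids $\Sigma$ and encloses a region $U$,
\begin{equation}
\oint v\cdot dl=2\pi N-2|U|,
\label{circ}
\end{equation}
with an integer winding number $N$.

Two energies govern the result. For flat sheets of width $b$, take $\varphi=-x_1x_2+2cx_2$ in the strip centered on $x_1=c$, so that $v=(0,-2(x_1-c))$. The energy per area $\sigma/b+b^2/6$ has its minimum $e_s$ at the Landau-Lifshitz spacing,
\begin{equation}
b=(3\sigma)^{1/3},\qquad e_s=b^2/2 .
\label{LLb}
\end{equation}
From now on, $b$ denotes this value; in physical units $b^2$ reads $m\Omega b^2/\hbar$. Next, consider a droplet of radius $r$, with $N=1$ around it, in a circular cell of area $\pi$. Omitting the flow inside the droplet, the optimal energy per area is
\begin{align}
e_d&=\min_{0<r\le1}\,[2\sigma r+k(r)],\\
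k(r)&=\int_r^1\frac{(1-t^2)^2}{t}\,dt=\ln\frac1r-\frac34+r^2-\frac{r^4}4 .
\nonumber
\end{align}
The function $k$ is convex, and the minimizer $r_*$ solves $-k'(r_*)=2\sigma$. We put $e_*=e_s$ for $b^2\le3.68$ and $e_*=\min(e_s,e_d)$ otherwise. The phase diagram of the model is summarized as follows.

{\bf Theorem 1.} {\it Let $e$ be the infimum of $F/|Q|$ over patterns in which the two components have equal areas.}

(i) {\it If $b^2\le3.68$, every pattern satisfies $F\ge e_s|Q|$. Equality holds only for the flat sheets of width $b$ with the flow given above.}

(ii) {\it For all $\sigma>0$, $e_*\le e\le e_*+0.0017$.}

(iii) {\it If $b^2\ge3.70$, then $e<e_s$.}

(iv) {\it For all $\sigma>0$, the conclusion of} (i) {\it holds among patterns in which no wall fits in a disk of diameter $b$. It also holds among patterns with single-valued phases $\varphi$.}

Let $\sigma_0=2.353154\ldots$ be the tension at which $b^2=3.68$. Since $-k'(1/5)=4.608<2\sigma_0$, we have $r_*<1/5$ for $\sigma\ge\sigma_0$. At $r=0.1964$, the convex function $2\sigma_0r+k(r)$ exceeds $1.8401$ and its slope has modulus less than $2\times10^{-4}$. Therefore
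\begin{equation}
e_d(\sigma_0)>1.84=e_s(\sigma_0).
\label{cross}
\end{equation}

In the region $\sigma\ge\sigma_0$, the upper bounds come from droplets of radius $r\le1/5$ on a triangular lattice with cell area $\pi$. Let $G$ have zero mean and solve $-\Delta G=2\pi\sum_p\delta_p-2$, where $p$ runs over the lattice. Take $v=-\nabla^\perp G$ outside the droplets and $v=-(x-p)^\perp$ inside. Near the origin,
\[
G=\ln(1/|x|)+\gamma+|x|^2/2+H,
\]
with $H$ harmonic and $H(0)=0$. Kronecker's limit formula \cite{Lang} gives
\[
\gamma=-\ln(2\pi\eta^2/\ell)=-0.748752\ldots,
\]
where $\ell^2=2\pi/\sqrt3$ and $\eta=e^{-\pi\sqrt3/24}\prod_{n\ge1}[1-(-1)^ne^{-\pi\sqrt3n}]$. By Green's identity, the flow energy per cell outside a circle of radius $\epsilon\to0$ is $\pi[\ln(1/\epsilon)+\gamma]+o(1)$. The annulus $\epsilon<|x|<r$ contains at least $\pi[k(\epsilon)-k(r)]$ of this, because the cross term with $\nabla H$ vanishes. Adding the wall and the interior energy $\pi r^4/4$, the energy per area is at most
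\begin{align}
e_\triangle(r)&=2\sigma r+k(r)+\tfrac14r^4+\gamma+\tfrac34\nonumber\\
&=2\sigma r+\ln(1/r)+\gamma+r^2 .
\end{align}
To obtain equal areas, insert a straight wall midway between lattice rows after every $M$ rows and exchange the components in alternate slabs. The extra energy per area vanishes as $M\to\infty$.

The choice $r=r_*$ gives $e<e_d+0.0004+0.00125$. Together with $e\le e_s$, this is the upper bound in (ii). At $b^2=3.70$, we find $e_\triangle(0.195)<1.8493<1.85=e_s$. If $\sigma$ is then increased at fixed $\sigma r$, the derivatives of $e_\triangle$ and $e_s$ with respect to $\ln\sigma$ are $1-2r^2<1$ and $b^2/3>1$. This proves (iii).

Why can no other pattern do better? We bound the flow energy by a trial stream function built from the distance to the walls, following Makai, P\'olya, and Tilli \cite{Polya,Tilli}. This is sharp for long walls. Small closed walls are treated by a version of the ball construction of Sandier and Jerrard \cite{balls}, with convex sets in place of balls so that no constant is lost.

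We prove the lower bound for a wider class, which is needed later. Call a periodic pair $(\Sigma,v)$ {\it admissible} if the following conditions hold. The walls form a locally finite family of piecewise smooth Jordan curves and unbounded periodic curves; they may touch or overlap, and their lengths are added. The field $v$ is bounded, and off $\Sigma$ it is smooth with curl $-2$. The real number $N$ defined by Eq.~(\ref{circ}) never lies in $(0,1)$. We claim that every admissible pair satisfies
\begin{equation}
F\ge e_*|Q| .
\label{claim}
\end{equation}
It suffices to treat $\sigma\ge\sigma_0$. Indeed, for $\sigma<\sigma_0$ put $\lambda=(\sigma_0/\sigma)^{1/3}$ and pass to $\lambda\Sigma$ and $\lambda v(x/\lambda)$. Each $N$ is multiplied by $\lambda^2>1$, so the new pair is admissible. Its energy per area at tension $\sigma_0$ is $\lambda^2F/|Q|$, and $e_s(\sigma_0)=\lambda^2e_s(\sigma)$.

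Fix $\sigma\ge\sigma_0$ and write $\mu=e_*=\min(e_s,e_d)$. Define $h$, $W$, and $a\in(0,1)$ by
\begin{equation}
\mu=2h^2=2W(a),\qquad W(t)=\ln\frac1t-\frac{1-t^2}2,
\end{equation}
with $W(t)=0$ for $t\ge1$. Two inequalities will be used:
\begin{equation}
\tfrac83h^3\le\sigma,\qquad a>\tfrac87r_* .
\label{two}
\end{equation}
The first is $\mu\le e_s$. For the second, note that $\mu\le e_d=(1-r_*^2)^2+k(r_*)\le\ln(1/r_*)+\frac14$. Since $r_*<1/5$, this gives $2W(\frac87r_*)-\mu\ge\ln5-\frac54-2\ln\frac87>0$, and $W$ is decreasing.

We regard $Q$ as a torus and multiply its periods until they are much larger than $1+h$. For a compact convex set $K$, let $d_K$ be the distance to $K$ and let $2\pi r(K)$ be its perimeter. We use three standard facts \cite{Santalo}. The area obeys $|K|\le\pi r(K)^2$. The parallel set $K_t=\{d_K\le t\}$ has $r(K_t)=r(K)+t$. If $K$ and $K'$ intersect, the convex hull of their union has $r\le r(K)+r(K')$.

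First, we group the small walls into clusters. A wall is {\it short} if it fits in a closed disk of radius $h$, and {\it long} otherwise. The initial clusters are the convex hulls of the short walls. Each has $r\le h$ and receives a {\it credit} equal to $\sigma$ times the length of its wall, which is at least $2\pi\sigma r$. The long walls and the hulls with $r\ge a$ are {\it seeds}. Their union is the initial frozen set $Z$, and the remaining clusters are {\it live}. We repeatedly apply the first of the following rules that is applicable.

(1) If a live cluster meets $Z$, freeze it, that is, add it to $Z$.

(2) If two live clusters meet and $r_1+r_2<a$, replace them by the convex hull of their union and add their credits.

(3) If two live clusters meet and $r_1+r_2\ge a$, freeze both and make one of them a seed.

(4) If a live cluster $K$ has $N(K)\ge1$, expand it through the sets $K_t$ until it touches $Z$ or another live cluster, or until $r=a$. In the last case, freeze it as a seed. Add the flow energy of the swept ring to its credit.

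Here $N(K)$ is the winding number of $\partial K_t$ for small $t>0$. It is defined whenever rule (4) is reached, and it stays constant during the expansion because no wall is crossed. The process terminates, since each use of rule (4) either reduces the number of live clusters or is followed by a rule that does. The remaining live clusters are disjoint from each other and from $Z$, and have $N\le0$. Each ring lies outside all earlier clusters, so the rings do not overlap. If $\mathcal R$ is their union and $\Sigma_L$ denotes the long walls, the credits add up to
\begin{equation}
\sigma(|\Sigma|-|\Sigma_L|)+\frac12\int_{\mathcal R}|v|^2 .
\label{credits}
\end{equation}

During an expansion, Eq.~(\ref{circ}) and the Cauchy-Schwarz inequality give, with $r=r(K_t)<1$,
\[
\frac12\oint_{\partial K_t}|v|^2dl\ge\frac{(2\pi-2\pi r^2)^2}{4\pi r}=-\pi k'(r).
\]
Define $T(r)=2\sigma r$ for $r\le r_*$ and $T(r)=e_d-k(r)$ for $r_*\le r\le1$. This function is concave and increasing with $T(0)=0$, hence subadditive. It also satisfies $T\le2\sigma r$ and $T'\le-k'$. Consequently, rules (1)--(4) preserve the property that each cluster with $r\le a$ has credit at least $\pi T(r)$.

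Second, we construct a Lipschitz function $w$, with $0\le w\le h^2$, that equals $h^2$ on $Z$ and is constant on each live cluster. We use a sheet profile and a droplet profile,
\[
f_s(t)=(h-t)_+^2,\qquad f_d(t)=W(a+t).
\]
Both decrease from $h^2$ to zero. The long walls and the initial hulls that are seeds with $r>h/3$ are assigned type $s$. All other seeds have type $d$. Let $D_i$ be the distance to the seeds of type $i$, infinite if there are none, and put
\[
w=\max\{f_s(D_s),f_d(D_d)\}.
\]

The clusters that are not seeds, whether frozen or live, are now inserted one at a time. Among those not yet inserted, choose one, $K$, whose level $\max_Kw$ is largest, and stop if this level is zero. Otherwise choose a type $i$ for which $f_i(D_i)$ attains this level on $K$. Put $t_K=\min_KD_i$, replace $D_i$ by $\min(D_i,t_K+d_K)$, and update $w$. This makes $w$ constant on $K$ and raises it nowhere above the level of $K$. Successive levels are therefore nonincreasing, and later insertions leave $w$ unchanged on $K$. Every frozen cluster is joined to a seed by a chain of intersecting frozen clusters, so it is inserted at level $h^2$. The final $w$ has the required properties.

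Third, we show that the cost
\[
J(w)=\int_Q\big(2w+\tfrac12|\nabla w|^2\big)
\]
is covered by the credits and the tension of the long walls. For nonnegative functions, $J\ge0$ and
\begin{equation}
J(\max(w,w'))+J(\min(w,w'))=J(w)+J(w').
\label{mod}
\end{equation}
Thus we may add the costs of the two types, and within each type we may add the costs of the seeds and the increments due to insertions. The functions $\Phi_i=2f_i+\frac12f_i'^2$ are nonincreasing. Put
\[
p_i=\int_0^\infty\Phi_i\,dt,\qquad q_i=\int_0^\infty t\,\Phi_i\,dt .
\]
Then $p_s=\frac43h^3$ and $q_s=\frac13h^4$. Moreover $p_d\ge p_s$, because $\Phi_d\ge2\sqrt{f_d}\,|f_d'|$.

Let $d_L$ be the distance to $\Sigma_L$. If $d_L(x)<t\le h$, the circle of radius $t$ about $x$ meets a long wall at least twice. By Poincar\'e's formula \cite{Santalo}, the number of intersections, integrated over $x\in Q$, is $4t|\Sigma_L|$. Hence $|\{d_L<t\}|\le2t|\Sigma_L|$; a similar count is used for tube volumes in Ref.~\cite{JS}. It follows that
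\begin{equation}
J(f_s(d_L))\le2p_s|\Sigma_L|\le\sigma|\Sigma_L| .
\label{long}
\end{equation}
A convex seed $K$ of type $i$ costs
\begin{align}
J(f_i(d_K))&=\mu|K|+\int_0^\infty\Phi_i(t)\,2\pi(r+t)\,dt\nonumber\\
&\le\pi(\mu r^2+2p_ir+2q_i).
\label{seed}
\end{align}

An insertion costs less than a seed. Drop the index $i$, and let $X=\max(D,t_K+d_K)$ and $Y=\{x\in K:D(x)=t_K\}$, with $D$ taken before the insertion. By Eq.~(\ref{mod}), the increment is
\[
J(f(t_K+d_K))-J(f(X)).
\]
The set $Y$ is nonempty and compact, and $X>t_K$ outside it. All earlier insertions of this type had $t_{K'}\le t_K$, so $|\nabla X|=1$ almost everywhere outside $Y$. Also $X\le t_K+d_Y$, since $X$ is 1-Lipschitz. The Brunn-Minkowski inequality gives $|\{0<d_Y\le t\}|\ge\pi t^2$. Since $\Phi$ is nonincreasing,
\[
J(f(X))\ge\int_{Q\setminus Y}\Phi(t_K+d_Y)\ge\int_0^\infty\Phi(t_K+t)\,2\pi t\,dt .
\]
On the other hand,
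\[
J(f(t_K+d_K))=2f(t_K)|K|+\int_0^\infty\Phi(t_K+t)\,2\pi(r+t)\,dt .
\]
Subtracting, an insertion of either type costs at most $\pi c(r)$, where
\begin{equation}
c(r)=\mu r^2+2p_dr .
\end{equation}
By Eq.~(\ref{seed}), a seed of type $d$ costs at most $\pi[c(r)+2q_d]$.

We now compare these costs with the credits. Integration by parts with $tW'=-(1-t^2)$ gives $p_d=-\frac12k'(a)-\mu a$ and
\[
c(a)+2q_d=k(a)+\tfrac12(1-a^2)^2=\mu-k(a).
\]
Therefore
\begin{equation}
c(r)+2q_d=\mu-k(a)-k'(a)(r-a)+\mu(r-a)^2 .
\label{quad}
\end{equation}
Since $a>r_*$ and $\mu\le e_d$, we have $T(a)\ge c(a)+2q_d$. The function $T-c$ is concave and vanishes at zero, so
\begin{equation}
T(r)\ge c(r)+2q_d\,r/a\qquad(0\le r\le a).
\label{pay}
\end{equation}
Thus each cluster frozen by rule (1), and each remaining live cluster, pays for its insertion. A seed created by rule (4) pays for itself. The two clusters of rule (3) pay jointly for one seed and one insertion, since $r_1+r_2\ge a$.

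Only the initial hulls with $r\ge a$ remain, and their credits are at least $2\pi\sigma r$. Suppose first that $a\le r\le h/3$. Equation (\ref{two}) gives $-k'(a)\le2\sigma r_*/a\le\frac74\sigma$ and $\mu r\le\frac23h^3\le\frac14\sigma$. Also $2\sigma a\ge T(a)\ge\mu-k(a)$. Equation (\ref{quad}) then yields
\[
2\sigma r-c(r)-2q_d\ge(r-a)\,[2\sigma+k'(a)-\mu r]\ge0 .
\]
If instead $h/3<r\le h$, Eq.~(\ref{two}) gives
\[
2\sigma r-(\mu r^2+2p_sr+2q_s)\ge\tfrac23h^2(3r-h)(h-r)\ge0 .
\]
All costs are covered. With Eqs.~(\ref{credits}) and (\ref{long}), we obtain
\begin{equation}
J(w)\le\sigma|\Sigma|+\frac12\int_{\mathcal R}|v|^2 .
\label{J}
\end{equation}

Fourth, we use $u=h^2-w\ge0$ as the stream function. It vanishes on $Z$ and equals a constant $u_K$ on each live cluster, and these sets contain all the walls. Stokes' theorem and Eq.~(\ref{circ}) give
\[
\int_Qv\cdot\nabla^\perp u=2\int_Qu-2\pi\sum_{K\ {\rm live}}u_KN(K)\ge2\int_Qu .
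\]
To justify this, apply the theorem to $(u-\epsilon)_+$ outside the sets $K_t$ and let $t,\epsilon\to0$. Completing the square, we find
\[
\frac12\int_Q|v|^2\ge\frac12\int_Q|v-\nabla^\perp u|^2+\mu|Q|-J(w).
\]
Each ring lies in a final cluster, so $\nabla u=0$ almost everywhere on $\mathcal R$. Equation (\ref{J}) now gives
\begin{equation}
F\ge\mu|Q|+\frac12\int_{Q\setminus\mathcal R}|v-\nabla^\perp u|^2 .
\label{final}
\end{equation}
This proves Eq.~(\ref{claim}), and with it the lower bounds in (i) and (ii).

Equation (\ref{final}) also identifies the minimizers in (i). By dilation we may take $\sigma=\sigma_0$, where $h=b/2$ by Eq.~(\ref{cross}). Equality forces $v=\nabla^\perp u$ outside $\mathcal R$. The interior of the hull of a short wall is disjoint from $\mathcal R$, and $u$ is constant there. Then $v$ would vanish on an open set, although its curl is $-2$. Hence all walls are long, $u=h^2-(h-d_L)_+^2$, and $\Delta u=-2$ off $\Sigma$. Near a wall, $\Delta u=-2+2(h-d_L)\Delta d_L$, so the curvature is zero. The walls are thus disjoint straight lines, and they are parallel. In each strip, $u$ is a parabola with $u''=-2$ that vanishes on both walls with slope $\pm2h$. The width is therefore $2h=b$, which completes (i).

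For the first class in (iv), take $h=b/2$ and $w=f_s(d_L)$ at any $\sigma$. There are no clusters, and Eq.~(\ref{long}) alone gives Eq.~(\ref{final}) with $\mu=e_s$. In the second class $N=0$ for every contour, so the dilation to $\sigma_0$ preserves admissibility even for $\lambda<1$. The equality case is the same in both classes. Theorem 1 is proved.

We next return to walls of finite width. The limit below is the regime left open in Ref.~\cite{AS}, whose parameter $\lambda$ equals $1/(4\sigma^2)$.

{\bf Theorem 2.} {\it Let $\mathcal D$ be a smooth bounded domain. Minimize Eq.~(\ref{GP}) over $\Psi_j\in H^1(R\mathcal D)$, each with mean density $1/2$. As $R,g\to\infty$ at fixed $\sigma$, every limit point $e_{\rm GP}$ of the minimal energy per area satisfies}
\begin{equation}
e_*\le e_{\rm GP}\le e_s+\frac{\pi^2}{24\sigma^2}+\frac{2\sigma^2}{[\exp(\sigma b)-1]^2}.
\label{GPbound}
\end{equation}

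For the lower bound, consider smooth fields with $\rho_T=1$ on a closed square $S$ of side $L$. Put $n=|\Psi_1|^2$, and let $v_j$ be the velocity of component $j$. As in Modica's argument \cite{Modica},
\[
\frac{|\nabla n|^2}{8n(1-n)}+2\sigma^2n(1-n)\ge\sigma|\nabla n| .
\]
The coarea and layer-cake formulas then bound the energy in $S$ by
\begin{align*}
\mathcal E\ge\int_0^1d\tau\Big[&\sigma|\{n=\tau\}|+\frac12\int_{n>\tau}|v_1|^2\\
&+\frac12\int_{n<\tau}|v_2|^2\Big].
\end{align*}
For almost every $\tau$, the level set is smooth, is transverse to $\partial S$, and avoids the corners. Take the boundary curves of $\{n>\tau\}\cap S$ as walls, with velocity $v_1$ where $n>\tau$ and $v_2$ where $n<\tau$. Tile the plane with copies of $S$ and add the seams as walls. This gives an admissible pair with at most $6L$ of extra wall per tile. Equation (\ref{claim}) therefore yields
\[
\mathcal E\ge e_*L^2-6\sigma L .
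\]
The bound extends to all $H^1$ fields with $\rho_T=1$, because smooth sphere-valued maps are dense in two dimensions \cite{SU}.

As $g\to\infty$, any sequence of fields of bounded energy on $S$ has a subsequence that converges weakly in $H^1$ and strongly in $L^4$ to a field with $\rho_T=1$. By lower semicontinuity, the unconstrained infimum on $S$ is at least $e_*L^2-6\sigma L-o(1)$. Gauge invariance makes this infimum independent of the position of $S$. We fill $R\mathcal D$ with such squares, let $R,g\to\infty$, and then let $L\to\infty$. This proves $e_{\rm GP}\ge e_*$.

For the upper bound, we use a striped trial state of the type in Ref.~\cite{AS}. On $|x_1|\le b/2$, take $|\Psi_1|=\sin(\theta/2)$ and $|\Psi_2|=\cos(\theta/2)$, with the flat-sheet phases centered on $b/2$ and $-b/2$, respectively. Let
\[
\theta'=2\sigma\sin\theta+\epsilon,\qquad\theta(0)=\pi/2,
\]
with $\epsilon>0$ chosen so that $\theta(b/2)=\pi$. Continue the moduli by reflection, changing the phase of each component only on the lines where it vanishes. A shift by $b$ exchanges the densities, so some shift gives equal populations in $R\mathcal D$. With $t=\tan(\theta/2)$,
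\[
\frac b2=\int_0^1\frac{2\,dt}{4\sigma t+\epsilon(1+t^2)}\le\frac1{2\sigma}\ln\Big(1+\frac{4\sigma}\epsilon\Big),
\]
so $\epsilon\le4\sigma/[\exp(\sigma b)-1]$. The energy of one wall is
\[
\int_{-b/2}^{b/2}\Big(\frac{\theta'^2}8+\frac{\sigma^2}2\sin^2\theta\Big)dx_1=\sigma+\frac{\epsilon^2b}8 ,
\]
which accounts for the last term of Eq.~(\ref{GPbound}). At distance $y$ from a wall, the minority density is at most $1/[1+\exp(4\sigma y)]$. This fluid moves at speed $b+2y$ instead of $b-2y$. The extra flow energy per area is thus at most
\[
\frac2b\int_0^\infty\frac{4by\,dy}{1+\exp(4\sigma y)}=\frac{\pi^2}{24\sigma^2},
\]
and Theorem 2 follows. At $b^2=3.68$, it gives
\[
1.84\le e_{\rm GP}<1.916,
\]
whereas the lowest-Landau-level bound on the kinetic energy gives only $e_{\rm GP}\ge1$.

Finally, we comment on trapped condensates. In the sharp-interface model, sheets are the ground state for $(\delta-1)C\rho/\hbar\Omega\le11.07$ and are not for $(\delta-1)C\rho/\hbar\Omega\ge11.26$. The serpentine state of Ref.~\cite{KTU} has $C=2000$, $\delta=1.1$, and $\Omega=0.75$ in trap units. With the central Thomas-Fermi density $\rho\simeq0.0118$, this ratio is about $3.1$, well inside the sheet phase. Every periodic pattern with bent walls has strictly higher energy there, which supports the expectation of Ref.~\cite{Woo}. The optimal bulk width has the scaling found in Refs.~\cite{KTU,KT}, with the coefficient $3$ of Eq.~(\ref{LLb}) in place of their estimates $768/29$ and $6$. Our theorems do not include a nonuniform trap density. Also, the critical droplets have radius close to $0.2$, comparable to the wall width $1/(2\sigma)$. The threshold of the GP energy may therefore differ from that of the model, and for the GP energy we claim only Eq.~(\ref{GPbound}).

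In conclusion, we have proved that flat vortex sheets are exact ground states of the sharp-interface model against all periodic competitors, and that they lose this property between $m\Omega b^2/\hbar=3.68$ and $3.70$. Beyond this window, slabs of triangular droplet lattices come within $0.1\%$ of the ground-state energy. The exact threshold inside the window, the exact minimizer beyond it, and the exact GP ground state remain open.

\end{document}
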